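\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{\vspace{-1.2cm} Monochromatic submatrices and the factorization norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
Let $M$ be an $m\times n$ binary matrix whose factorization norm $\gamma_2(M)$, or just its normalized trace norm, is at most $\gamma$, where $\gamma\geq 1$. We show that $M$ has an all-0 or all-1 submatrix with at least
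$$m\cdot 2^{-O(\gamma)}\mbox{ rows and }n\cdot 2^{-O(\gamma)}\mbox{ columns.}$$
This is optimal up to the constant in the exponent. It improves the bound $2^{-O(\gamma^3)}$ of Balla, Hambardzumyan, and Tomon, and determines the quantitative form of a conjecture of Hambardzumyan, Hatami, and Hatami. We also obtain the optimal sparse analogue: if $\gamma_2(M)\leq \gamma$ and $M$ has average degree $d$, then $M$ has a $t\times t$ all-1 submatrix with $t\geq d\cdot 2^{-O(\gamma)}$. The proofs combine a density decrement based on discrepancy with a spectral estimate for the second variation of the trace norm.
\end{abstract}

\section{Introduction}

Which measures of complexity force a binary matrix to have a large monochromatic (that is, all-0 or all-1) submatrix? This question is central to communication complexity, and we answer it for two of the most widely used analytic measures. The \emph{factorization norm} $\gamma_2(M)$ of an $m\times n$ real matrix $M$ is the least $\gamma$ for which there are vectors $v_1,\dots,v_m,w_1,\dots,w_n$ of Euclidean length at most $\sqrt{\gamma}$ with $M_{x,y}=\langle v_x,w_y\rangle$ for all $x,y$. The \emph{trace norm} $\|M\|_{\tr}$ is the sum of the singular values of $M$. Every binary matrix satisfies
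$$\frac{\|M\|_{\tr}}{\sqrt{mn}}\leq \gamma_2(M)\leq \sqrt{\rank(M)},$$
see Linial, Mendelson, Schechtman, and Shraibman \cite{LMSS}. The rank cannot be bounded in terms of these norms, as identity matrices of every size have factorization norm 1.

For binary matrices of rank $r$, Lovett \cite{Lovett} found a monochromatic submatrix containing a $2^{-O(\sqrt{r}\log r)}$ proportion of the rows and columns, and Sudakov and Tomon \cite{ST} improved this to $2^{-O(\sqrt{r})}$. Hambardzumyan, Hatami, and Hatami \cite{HHH} conjectured that a bound on the normalized trace norm $\|M\|_{\tr}/\sqrt{mn}$ already guarantees a monochromatic submatrix of linear size. Their conjecture was proved by Balla, Hambardzumyan, and Tomon \cite{BHT}, who obtained the proportion $2^{-O(\gamma^3)}$ when the norm is at most $\gamma$, and showed that an exponential loss is unavoidable. As far as we know, their bound is the strongest to date, and the correct exponent has remained open. We prove that it is linear in $\gamma$. Throughout, $|M|$ is the number of 1 entries of $M$.

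\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\gamma\geq 1$, and let $M\in\{0,1\}^{m\times n}$ satisfy $\|M\|_{\tr}\leq\gamma\sqrt{mn}$. Then $M$ has a monochromatic submatrix $M[X\times Y]$ with
$$|X|\geq \frac{m}{2^{c\gamma}}\mbox{ and }|Y|\geq \frac{n}{2^{c\gamma}}.$$
If $|M|\leq mn/2$, then this submatrix can be chosen to be all-0.
\end{theorem}

If $M$ has rank $r$ and $|M|=pmn$, then $\|M\|_{\tr}\leq\sqrt{pr}\cdot\sqrt{mn}$ by the Cauchy--Schwarz inequality. Thus, Theorem \ref{thm:main} contains the bound of \cite{ST}, as well as the bound $2^{-O(\sqrt{pr}+1)}$ for sparse binary matrices due to Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}.

The exponent in Theorem \ref{thm:main} has the right order, even under the assumption $\gamma_2(M)\leq\gamma$. We include an example for completeness, and do not claim it as new (compare \cite{BHT}). Fix a positive integer $k$, let $q\to\infty$, and put $n=\lfloor q^{3/2}\rfloor$. Label $n$ rows and $n$ columns by independent uniformly random words from $[q]^k$, and let $M_{x,y}$ be the number of positions in which the labels of $x$ and $y$ agree. Representing a word by a $0/1$ vector with $k$ ones shows that $\gamma_2(M)\leq k$. With high probability, $o(n^2)$ entries are nonzero and $o(n)$ entries exceed 1, so deleting $o(n)$ rows and columns leaves a square binary matrix. Moreover, by Hoeffding's inequality and a union bound, with high probability each of the $2^{kq}$ boxes $S_1\times\dots\times S_k$ contains $(\prod_i s_i+o(1))n$ row labels and $(\prod_i s_i+o(1))n$ column labels, where $s_i=|S_i|/q$. Given an all-0 submatrix, let $S_i$ be the set of $i$-th letters of its rows. Its columns avoid $S_i$ in position $i$, so it has at most $(\prod_i s_i(1-s_i)+o(1))n^2\leq (4^{-k}+o(1))n^2$ entries. Hence, every monochromatic submatrix has a side of length at most $(2^{-k}+o(1))n$.

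Our second result finds an all-1 submatrix however sparse the matrix is. Write $d(M)=\frac{2|M|}{m+n}$ for the average degree of the bipartite graph with biadjacency matrix $M$.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $c>0$ with the following property. Let $\gamma\geq 1$, and let $M$ be a nonzero binary matrix with $\gamma_2(M)\leq\gamma$. Then $M$ has a $t\times t$ all-1 submatrix for some $t\geq d(M)/2^{c\gamma}$.
\end{theorem}

Zarankiewicz-type results of this kind for the factorization norm were established in \cite{BHT}; what is new is the optimal dependence on $\gamma$. To see the optimality, take the complement of the example above. It has factorization norm at most $k+1$ and average degree $(1-o(1))n$. Placing copies of it along the diagonal gives arbitrarily sparse examples.

Our starting point is the argument of Sudakov and Tomon \cite{ST}. They repeatedly lower the density using a semidefinite relaxation of discrepancy, and their key observation is that this gets cheaper as the matrix gets sparser. Halving the density $p$ of a rank $r$ matrix costs a factor of only $2^{O(\sqrt{pr})}$ in size, and these exponents form a geometric series. If we only know that $\gamma_2(M)\leq\gamma$, the same method pays $2^{O(\gamma)}$ for each halving, and the number of halvings needed is unbounded. The saving in \cite{ST} can be traced to the bound $\sqrt{pr}$ on the normalized trace norm, which falls together with the density. We show that the trace norm can be forced to fall with no assumption on the rank. In a sparse binary matrix, one can always reweight the rows or the columns so that the trace norm drops by a constant multiple of the entropy spent. As the norm starts at $\gamma$, the total cost is $O(\gamma)$. Rather than iterating this step, we study a minimizer of a potential with an entropy penalty, a familiar device that is used in \cite{GGMT}, for instance.

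\section{Norms and discrepancy}

This section collects the facts about the two norms that we need, and records the density decrement. All logarithms are natural, $J$ is the all-1 matrix, and $p(M)=\frac{|M|}{mn}$ is the \emph{density} of $M\in\{0,1\}^{m\times n}$. The factorization norm does not increase when we pass to a submatrix, and $\gamma_2(J-M)\leq\gamma_2(M)+1$.

Let $\mu$ and $\nu$ be probability distributions on $[m]$ and $[n]$. We write $\E_\mu h=\sum_x\mu(x)h(x)$, and denote the support of $\mu$ by $\supp\mu$. For $N\in\mathbb{R}^{m\times n}$, let $\|N\|_{\mu,\nu}$ be the trace norm of the matrix with entries $\sqrt{\mu(x)\nu(y)}\cdot N_{x,y}$. For uniform distributions, this equals $\|N\|_{\tr}/\sqrt{mn}$.

\begin{claim}\label{claim:factor}
If $N_{x,y}=\langle v_x,w_y\rangle$ for all $x\in\supp\mu$ and $y\in\supp\nu$, then
$$\|N\|_{\mu,\nu}\leq\frac12\left(\E_\mu\|v_x\|_2^2+\E_\nu\|w_y\|_2^2\right).$$
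In particular, $\|N\|_{\mu,\nu}\leq\gamma_2(N)$.
\end{claim}

\begin{proof}
Let $V$ and $W$ be the matrices with rows $\sqrt{\mu(x)}v_x$ and $\sqrt{\nu(y)}w_y$. Then $\|N\|_{\mu,\nu}=\|VW^T\|_{\tr}\leq\|V\|_F\|W\|_F\leq\frac12(\|V\|_F^2+\|W\|_F^2)$, where $\|\cdot\|_F$ is the Frobenius norm.
\end{proof}

Conversely, it is well known that a bound on the trace norm gives a bound on the factorization norm of a large submatrix.

\begin{claim}\label{claim:trim}
If $\|M\|_{\tr}\leq\gamma\sqrt{mn}$, then $M$ has a submatrix $M'$ with at least $0.9m$ rows and at least $0.9n$ columns such that $\gamma_2(M')\leq 10\gamma$.
\end{claim}

\begin{proof}
Let $M=U\Sigma V^T$ be a singular value decomposition. Let $v_x$ and $w_y$ be the rows of $(m/n)^{1/4}U\Sigma^{1/2}$ and $(n/m)^{1/4}V\Sigma^{1/2}$. Then $M_{x,y}=\langle v_x,w_y\rangle$, and both $\|v_x\|_2^2$ and $\|w_y\|_2^2$ have average $\|M\|_{\tr}/\sqrt{mn}$. Delete the rows and columns whose vectors have squared length more than $10\gamma$, and apply Markov's inequality.
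\end{proof}

The next statement is obtained by combining Claims 2.2 and 2.5 of \cite{ST}, the second of which rests on Grothendieck's inequality.

\begin{lemma}[Sudakov, Tomon \cite{ST}]\label{lemma:ST}
There is an absolute constant $c_0>0$ with the following property. Let $m,n$ be even, let $M\in\{0,1\}^{m\times n}$ have density $p$, and let $v_1,\dots,v_m,w_1,\dots,w_n$ be vectors of length at most 1. Then there are $X\subset[m]$ and $Y\subset[n]$ with $|X|=m/2$, $|Y|=n/2$ and
$$|M[X\times Y]|\leq p|X||Y|-c_0\sum_{x,y}(M_{x,y}-p)\langle v_x,w_y\rangle.$$
\end{lemma}

\begin{corollary}\label{cor:decrement}
Let $m,n$ be even, and let $M\in\{0,1\}^{m\times n}$ satisfy $\gamma_2(M)\leq\gamma$ and $\frac{1}{100}\leq p(M)\leq\frac{39}{40}$. Then $M$ has an $\frac m2\times\frac n2$ submatrix of density at most $p(M)-\frac{c_0}{50\gamma}$.
\end{corollary}

\begin{proof}
Write $p=p(M)$, and choose vectors of length at most 1 with $\langle v_x,w_y\rangle=M_{x,y}/\gamma$. The sum in Lemma \ref{lemma:ST} is then $p(1-p)mn/\gamma\geq mn/(200\gamma)$. Divide by $|X||Y|=mn/4$.
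\end{proof}

\section{Stable distributions}

We now study how the trace norm responds to a change of weights. Fix $M\in\{0,1\}^{m\times n}$. Given distributions $\mu$ and $\nu$ on the rows and columns, define the row densities, the column densities and the total density by
$$\rho(x)=\sum_y\nu(y)M_{x,y},\qquad \kappa(y)=\sum_x\mu(x)M_{x,y},\qquad p(\mu,\nu)=\E_\mu\rho=\E_\nu\kappa.$$
The \emph{centered matrix} $N$ of the pair $(\mu,\nu)$ has entries $N_{x,y}=M_{x,y}-\rho(x)-\kappa(y)+p(\mu,\nu)$. Set
$$T(\mu,\nu)=\|N\|_{\mu,\nu},$$
which is a continuous function of $(\mu,\nu)$. If $M'$ is any matrix of the form $M'_{x,y}=M_{x,y}-a(x)-b(y)$, then
\begin{equation}\label{eq:center}
T(\mu,\nu)\leq\|M'\|_{\mu,\nu}.
\end{equation}
Indeed, the weighted version of $N$ is obtained from that of $M'$ by multiplying on the two sides with the orthogonal projections onto the complements of the unit vectors $\sqrt\mu$ and $\sqrt\nu$. In particular, $T(\mu,\nu)\leq\|M\|_{\mu,\nu}\leq\gamma_2(M)$.

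By the singular value decomposition, we can write
$$N_{x,y}=\sum_j\sigma_jf_j(x)g_j(y)\qquad\mbox{for }x\in\supp\mu,\ y\in\supp\nu,$$
where every $\sigma_j$ is positive, the functions $f_j$ are orthonormal in $L^2(\mu)$, and the functions $g_j$ are orthonormal in $L^2(\nu)$. (The sum may be empty.) Then $T(\mu,\nu)=\sum_j\sigma_j$. As every row and column of $N$ has mean zero, we also have $\E_\mu f_j=\E_\nu g_j=0$. Define the nonnegative functions
$$\alpha(x)=\frac12\sum_j\sigma_jf_j(x)^2\quad\mbox{ and }\quad\beta(y)=\frac12\sum_j\sigma_jg_j(y)^2.$$
They give an affine upper bound for $T$ that is exact at $(\mu,\nu)$.

\begin{claim}\label{claim:tangent}
If $\supp\mu'\subset\supp\mu$ and $\supp\nu'\subset\supp\nu$, then $T(\mu',\nu')\leq\E_{\mu'}\alpha+\E_{\nu'}\beta$. Equality holds for $(\mu',\nu')=(\mu,\nu)$.
\end{claim}

\begin{proof}
Applying (\ref{eq:center}) to the pair $(\mu',\nu')$ with $M'=N$ gives $T(\mu',\nu')\leq\|N\|_{\mu',\nu'}$. Now use Claim \ref{claim:factor} with $v_x=(\sqrt{\sigma_j}f_j(x))_j$ and $w_y=(\sqrt{\sigma_j}g_j(y))_j$. At $(\mu,\nu)$, both sides are equal to $\sum_j\sigma_j$.
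\end{proof}

We also need a second order bound. For a function $F$ of a real variable, write $\Delta_t[F(t)]=F(t)+F(-t)-2F(0)$. In this context, asymptotic notation refers to $t\to0$ with everything else fixed. If $h:\supp\mu\to\mathbb{R}$ has $\E_\mu h=0$, then $(1+th)\mu$ is a distribution with the same support as $\mu$ whenever $|t|$ is small.

\begin{lemma}\label{lemma:second}
If $\E_\mu h=0$, then $\Delta_t[T((1+th)\mu,\nu)]\leq-\frac{t^2}{2}Q(h)+o(t^2)$, where
$$Q(h)=\sum_{k,\ell}\frac{\sigma_k\sigma_\ell}{\sigma_k+\sigma_\ell}\left(\E_\mu hf_kf_\ell\right)^2.$$
\end{lemma}

\begin{proof}
Let $\Sigma=\diag(\sigma_j)$, and let $H$ be the symmetric matrix with $H_{k,\ell}=\E_\mu hf_kf_\ell$. The Gram matrix of the functions $f_j$ with respect to $(1+th)\mu$ is $I+tH$. Hence, by (\ref{eq:center}),
$$T((1+th)\mu,\nu)\leq\|N\|_{(1+th)\mu,\nu}=\tr\left[(\Sigma^2+t\Sigma H\Sigma)^{1/2}\right],$$
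with equality at $t=0$. The matrix square root is smooth near the positive definite matrix $\Sigma^2$, so $(\Sigma^2+t\Sigma H\Sigma)^{1/2}=\Sigma+tA+t^2B+o(t^2)$ for some symmetric $A$ and $B$. Squaring and comparing coefficients, we get $\Sigma A+A\Sigma=\Sigma H\Sigma$ and $\Sigma B+B\Sigma=-A^2$. Therefore, $A_{k,\ell}=\frac{\sigma_k\sigma_\ell}{\sigma_k+\sigma_\ell}H_{k,\ell}$, and
$$\tr B=-\sum_{k,\ell}\frac{A_{k,\ell}^2}{2\sigma_k}=-\frac14\sum_{k,\ell}\left(\frac1{\sigma_k}+\frac1{\sigma_\ell}\right)A_{k,\ell}^2=-\frac14Q(h).$$
Adding the bounds for $t$ and $-t$ proves the lemma.
\end{proof}

Call the pair $(\mu,\nu)$ \emph{stable} if every $h$ with $\E_\mu h=0$ satisfies
$$\Delta_t[T((1+th)\mu,\nu)]\geq-\frac{t^2}{8}\E_\mu h^2-o(t^2),$$
and the same holds with the roles of the rows and columns exchanged. The following lemma is the heart of the paper. It says that for a stable pair, a constant proportion of the weight of the 1 entries lies in dense rows or dense columns.

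\begin{lemma}\label{lemma:stable}
If $(\mu,\nu)$ is stable, then $\E_\mu\rho^2+\E_\nu\kappa^2\geq\frac{1}{10}p(\mu,\nu)$.
\end{lemma}

\begin{proof}
Write $p=p(\mu,\nu)$. In this proof, we view matrices as random variables on $[m]\times[n]$ with the product distribution $\mu\times\nu$, so products and powers are taken entrywise. Let $R=M-N$, that is, $R_{x,y}=\rho(x)+\kappa(y)-p$. Then $\E NR=0$, which gives
$$\sum_j\sigma_j^2=\E N^2\leq\E M^2=p\quad\mbox{ and }\quad\E R^2=\E MR=\E_\mu\rho^2+\E_\nu\kappa^2-p^2.$$
We estimate $\E N^3$ from both sides. Let $F_{j,k,\ell}=\E_\mu f_jf_kf_\ell$ and $G_{j,k,\ell}=\E_\nu g_jg_kg_\ell$. By stability and Lemma \ref{lemma:second}, we have $Q(f_j)\leq1/4$ for every $j$. Hence,
$$\frac p4\geq\sum_j\sigma_j^2Q(f_j)=\sum_{j,k,\ell}\frac{\sigma_j}{\sigma_k+\sigma_\ell}\cdot\sigma_j\sigma_k\sigma_\ell F_{j,k,\ell}^2\geq\frac12\sum_{j,k,\ell}\sigma_j\sigma_k\sigma_\ell F_{j,k,\ell}^2.$$
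For the last step, average over the three cyclic shifts of $(j,k,\ell)$, and use Nesbitt's inequality $\frac{a}{b+c}+\frac{b}{c+a}+\frac{c}{a+b}\geq\frac32$ for positive $a,b,c$. The same bound holds with $G$ in place of $F$. Therefore,
\begin{equation}\label{eq:cube}
\E N^3=\sum_{j,k,\ell}\sigma_j\sigma_k\sigma_\ell F_{j,k,\ell}G_{j,k,\ell}\leq\sum_{j,k,\ell}\sigma_j\sigma_k\sigma_\ell\cdot\frac{F_{j,k,\ell}^2+G_{j,k,\ell}^2}{2}\leq\frac p2.
\end{equation}
In the other direction, as $M$ is binary and $R\leq2$, we have
$$N^3=M-3MR+3MR^2-R^3\geq M-3MR-2R^2.$$
Taking expectations gives $\E N^3\geq p-5(\E_\mu\rho^2+\E_\nu\kappa^2)$. Together with (\ref{eq:cube}), this proves the lemma.
\end{proof}

\section{Monochromatic submatrices}

We first deal with matrices of small density. Here, a single minimization replaces all the remaining steps of the density decrement.

\begin{lemma}\label{lemma:zero}
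Let $\gamma\geq1$, and let $M\in\{0,1\}^{m\times n}$ satisfy $\|M\|_{\tr}\leq\gamma\sqrt{mn}$ and $p(M)\leq\frac1{100}$. Then $M$ has an all-0 submatrix with at least $e^{-24\gamma}m$ rows and at least $e^{-24\gamma}n$ columns.
\end{lemma}

\begin{proof}
Let $\varphi(z)=(1+z)\log(1+z)$. For distributions $\mu$ on $[m]$ and $\nu$ on $[n]$, put $L(\mu)=\frac1m\sum_x\varphi(m\mu(x))$ and $L(\nu)=\frac1n\sum_y\varphi(n\nu(y))$, and consider the potential
$$\Phi(\mu,\nu)=T(\mu,\nu)+100\gamma\cdot p(\mu,\nu)+\frac18\big(L(\mu)+L(\nu)\big).$$
Each of its terms is nonnegative and continuous. By compactness, we can fix a pair $(\mu,\nu)$ minimizing $\Phi$. Comparison with the uniform distributions shows that
$$\Phi(\mu,\nu)\leq\gamma+\gamma+\frac{\log2}{2}\leq3\gamma.$$
We prove that $X=\supp\mu$ and $Y=\supp\nu$ have the required properties.

First, we check that $(\mu,\nu)$ is stable. Let $\E_\mu h=0$. As $\varphi''(z)=1/(1+z)$, we have
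$$\Delta_t[L((1+th)\mu)]=t^2\sum_{x\in X}\frac{m\mu(x)}{1+m\mu(x)}\cdot\mu(x)h(x)^2+o(t^2)\leq t^2\E_\mu h^2+o(t^2).$$
The density $p((1+th)\mu,\nu)$ is an affine function of $t$, and $\Delta_t[\Phi((1+th)\mu,\nu)]\geq0$ by minimality. This gives the inequality in the definition of stability. The columns are treated in the same way.

Next, we bound the densities of the rows in $X$. By Claim \ref{claim:tangent}, $\mu$ also minimizes the smooth function
$$\mu'\mapsto\E_{\mu'}(\alpha+100\gamma\rho)+\frac18L(\mu')$$
among the distributions $\mu'$ supported in $X$. As $\mu$ is positive on $X$, the partial derivatives of this function at $\mu$ are all equal. In other words,
$$\alpha(x)+100\gamma\rho(x)+\frac18\log(1+m\mu(x))$$
takes the same value for every $x\in X$. Averaging with respect to $\mu$, and using $\E_\mu\alpha\leq T(\mu,\nu)$ and $\E_\mu\log(1+m\mu)\leq L(\mu)$, we see that this value is at most $\Phi(\mu,\nu)\leq3\gamma$. All three summands are nonnegative, so $\rho(x)\leq0.03$ for every $x\in X$. Similarly, $\kappa(y)\leq0.03$ for every $y\in Y$. Now Lemma \ref{lemma:stable} yields
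$$0.1\cdot p(\mu,\nu)\leq\E_\mu\rho^2+\E_\nu\kappa^2\leq0.06\cdot p(\mu,\nu).$$
Hence $p(\mu,\nu)=0$, which means that $M[X\times Y]$ is all-0.

Finally, the entropy of $\mu$ is at most $\log|X|$, so
$$\log\frac{m}{|X|}\leq\E_\mu\log(m\mu)\leq L(\mu)\leq8\Phi(\mu,\nu)\leq24\gamma.$$
The same calculation applies to $Y$.
\end{proof}

To reach density $1/100$, only $O(\gamma)$ applications of Corollary \ref{cor:decrement} are needed.

\begin{theorem}\label{thm:dense}
There is an absolute constant $c_1>0$ with the following property. Let $\gamma\geq1$, and let $M\in\{0,1\}^{m\times n}$ satisfy $\gamma_2(M)\leq\gamma$ and $p(M)\leq\frac{39}{40}$. Then $M$ has an all-0 submatrix with at least $m/2^{c_1\gamma}$ rows and at least $n/2^{c_1\gamma}$ columns.
\end{theorem}

\begin{proof}
Let $k=\lceil50\gamma/c_0\rceil$, and let $M_0$ be the matrix obtained by taking $2^k$ copies of every row and column of $M$. This changes neither the density nor the factorization norm. As long as $i<k$ and $p(M_i)>1/100$, the sides of $M_i$ are even, and we let $M_{i+1}$ be the submatrix of $M_i$ given by Corollary \ref{cor:decrement}. Each step lowers the density by at least $1/k$, so $p(M_I)\leq1/100$ for some $I\leq k$.

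The normalized trace norm of $M_I$ is at most $\gamma$ by Claim \ref{claim:factor}. Thus, Lemma \ref{lemma:zero} gives an all-0 submatrix containing at least a $2^{-k}e^{-24\gamma}=2^{-O(\gamma)}$ proportion of the rows and of the columns of $M_0$. The rows and columns of $M$ having a copy in it form an all-0 submatrix of $M$, and their proportions are at least as large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $p(M)\leq1/2$, and let $M'$ be the submatrix given by Claim \ref{claim:trim}. Then $\gamma_2(M')\leq10\gamma$ and $p(M')\leq0.5/0.81<39/40$. By Theorem \ref{thm:dense}, $M'$ has an all-0 submatrix with at least $0.9m/2^{10c_1\gamma}$ rows and at least $0.9n/2^{10c_1\gamma}$ columns. If $p(M)>1/2$, apply the same argument to $J-M$, whose normalized trace norm is at most $\gamma+1\leq2\gamma$.
\end{proof}

\section{Sparse matrices}

It remains to prove Theorem \ref{thm:sparse}. The first step is to find a submatrix of density $\Omega(1/\gamma^2)$. We do this by counting four-cycles after bounding the degrees on one side, an idea we take from \cite{BHT}.

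\begin{lemma}\label{lemma:local}
Let $\gamma\geq 1$, and let $M$ be a nonzero binary matrix with $\gamma_2(M)\leq\gamma$. Then $M$ has a submatrix of density at least $\frac{1}{32\gamma^2}$, both of whose sides have length at least $\frac{d(M)}{16\gamma^2}$.
\end{lemma}

\begin{proof}
Pass to a submatrix in which the number of 1 entries divided by the total number of rows and columns is maximal. Let $\delta\geq d(M)/2$ be this ratio, and let $s$ be the total number of rows and columns, so there are $\delta s$ entries equal to 1. Call a row or column \emph{heavy} if it has more than $4\delta$ of them, and \emph{light} otherwise. There are at most $s/4$ heavy rows and at most $s/4$ heavy columns, so by maximality they span at most $\delta s/2$ of the 1 entries. After transposing if necessary, at least $\delta s/4$ of the 1 entries lie in light rows. Delete the heavy rows, and then the columns with fewer than $\delta/8$ remaining 1 entries. Let $M'$ be the resulting matrix, let $m'$ be its number of rows, and let $d_y$ be the sum of its column $y$. Then every row sum of $M'$ is at most $4\delta$, every $d_y$ is at least $\delta/8$, and $|M'|\geq\delta s/8\geq\delta m'/8$.

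Let $D=\diag(d_y)$ and $C=D^{-1/2}M'^TM'D^{-1/2}$. The matrix $C$ is positive semidefinite with unit diagonal. By its spectral decomposition and H\"older's inequality, $1=C_{y,y}\leq((C^{1/2})_{y,y})^{2/3}((C^2)_{y,y})^{1/3}$. Let $\mu$ be uniform on the rows of $M'$, and let $\nu(y)=d_y/|M'|$. As $M'D^{1/2}$ and $C^{1/2}D$ have the same nonzero singular values, Claim \ref{claim:factor} gives
$$\gamma\geq\|M'\|_{\mu,\nu}=\frac{\|C^{1/2}D\|_{\tr}}{\sqrt{m'|M'|}}\geq\frac{\tr(C^{1/2}D)}{\sqrt{m'|M'|}}\geq\sqrt{\frac{|M'|}{m'}}\cdot\sum_y\nu(y)\big((C^2)_{y,y}\big)^{-1/2}.$$
By Jensen's inequality, we conclude that $\sum_y\nu(y)(C^2)_{y,y}\geq\frac{\delta}{8\gamma^2}$.

Let $X_z$ be the set of rows of $M'$ with a 1 in column $z$, and let $Y_x$ be the set of columns with a 1 in row $x$. Then
$$\sum_y\nu(y)(C^2)_{y,y}=\frac1{|M'|}\sum_{y,z}\frac{|X_y\cap X_z|^2}{|X_z|}=\frac{1}{|M'|}\sum_{x,z:\,M'_{x,z}=1}\frac{|M'[X_z\times Y_x]|}{|X_z|}.$$
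Hence, there are $x$ and $z$ with $|M'[X_z\times Y_x]|\geq\frac{\delta}{8\gamma^2}|X_z|$. This forces $|Y_x|\geq\frac{\delta}{8\gamma^2}$. Since $|X_z|\geq\delta/8$ and $|Y_x|\leq4\delta$, the submatrix $M'[X_z\times Y_x]$ is as required.
\end{proof}

Raising the density from $1/\gamma^2$ to a constant by discrepancy alone would cost a factor of $2^{O(\gamma\log\gamma)}$. To avoid the logarithm, we use Lemma \ref{lemma:stable} once more. This time, we minimize over distributions on the 1 entries, which prevents the density from dropping to zero.

\begin{lemma}\label{lemma:boost}
Let $M\in\{0,1\}^{m\times n}$ satisfy $\gamma_2(M)\leq\gamma$ and $p(M)>0$, and set $\Lambda=32\gamma+3\log(1/p(M))$. Then $M$ has a submatrix of density at least $\frac1{40}$ with at least $\frac{1}{40}e^{-2\Lambda}m$ rows and at least $\frac1{40}e^{-2\Lambda}n$ columns.
\end{lemma}

\begin{proof}
Given a distribution $\pi$ on the 1 entries of $M$ with marginals $\mu$ and $\nu$, let $I(\pi)=\E_\pi\log\frac{\pi(x,y)}{\mu(x)\nu(y)}$ be its mutual information, and define
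$$K(\pi)=\E_\mu\log(m\mu)+\E_\nu\log(n\nu)+3I(\pi),\qquad\Psi(\pi)=T(\mu,\nu)+\frac1{32}K(\pi).$$
Relative entropies are nonnegative, so each of the three terms of $K$ is nonnegative. If $\pi$ is uniform on the 1 entries, then $\E_\mu\log(m\mu)+\E_\nu\log(n\nu)+I(\pi)=\log(1/p(M))$, and so $\Psi(\pi)\leq\Lambda/32$. From now on, let $\pi$ be a minimizer of the continuous function $\Psi$. Then $\Psi(\pi)\leq\Lambda/32$, and in particular $I(\pi)\leq\Lambda$.

First, we show that the marginals $(\mu,\nu)$ of $\pi$ form a stable pair. Let $\xi$ be a function on $\supp\pi$ with $\E_\pi\xi=0$. The marginals of $(1+t\xi)\pi$ are $(1+t\xi_1)\mu$ and $(1+t\xi_2)\nu$, where $\xi_1(x)=\E_\pi(\xi\mid x)$ and $\xi_2(y)=\E_\pi(\xi\mid y)$. Since
$$K(\pi)=3\E_\pi\log\pi-2\E_\mu\log\mu-2\E_\nu\log\nu+\log(mn),$$
we have
\begin{equation}\label{eq:K}
\Delta_t[K((1+t\xi)\pi)]=t^2\left(3\E_\pi\xi^2-2\E_\mu\xi_1^2-2\E_\nu\xi_2^2\right)+o(t^2).
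\end{equation}
Let $P$ be the operator from the mean zero functions in $L^2(\mu)$ to those in $L^2(\nu)$ given by $(Pu)(y)=\E_\pi(u(x)\mid y)$. Its adjoint $P^*$ is the conditional expectation given $x$. Consider $\xi(x,y)=u(x)$, where $\E_\mu u=0$. Then $\xi_1=u$ and $\xi_2=Pu$. Along this perturbation, the second difference of $T$ is nonpositive by Claim \ref{claim:tangent}, while that of $\Psi$ is nonnegative by minimality. Hence, (\ref{eq:K}) gives $\E_\nu(Pu)^2\leq\frac12\E_\mu u^2$. That is, the eigenvalues of $P^*P$ lie in $[0,1/2]$.

Now let $h$ be any function with $\E_\mu h=0$. By the above, there is a mean zero function $u$ with $u-P^*Pu=h$, and it satisfies $\E_\mu uh\leq2\E_\mu h^2$. Take $\xi(x,y)=u(x)-(Pu)(y)$. Then $\xi_1=h$, $\xi_2=0$, and
$$\E_\pi\xi^2=\E_\mu u^2-\E_\nu(Pu)^2=\E_\mu uh\leq2\E_\mu h^2.$$
So the right-hand side of (\ref{eq:K}) is at most $4t^2\E_\mu h^2+o(t^2)$. The minimality of $\pi$ now implies $\Delta_t[T((1+th)\mu,\nu)]\geq-\frac{t^2}8\E_\mu h^2-o(t^2)$. The argument for the columns is identical, so $(\mu,\nu)$ is stable.

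Second, we show that no row or column has too much weight. By Claim \ref{claim:tangent}, $\pi$ also minimizes $\pi'\mapsto32\E_{\pi'}(\alpha(x)+\beta(y))+K(\pi')$ among the distributions supported in $\supp\pi$. Comparing the partial derivatives at $\pi$, we find that
$$32\alpha(x)+32\beta(y)+\log(m\mu(x))+\log(n\nu(y))+3\log\frac{\pi(x,y)}{\mu(x)\nu(y)}$$
is constant on $\supp\pi$. Its average with respect to $\pi$ is $32\Psi(\pi)\leq\Lambda$. Writing $\pi_x(y)=\pi(x,y)/\mu(x)$ and dropping the first two terms, we get
$$\log(m\mu(x))+\log(n\pi_x(y))+2\log\frac{\pi_x(y)}{\nu(y)}\leq\Lambda$$
on $\supp\pi$. Fix $x$, and average over $y$ with respect to $\pi_x$. The last two terms turn into multiples of relative entropies, so $\mu(x)\leq e^\Lambda/m$. Similarly, $\nu(y)\leq e^\Lambda/n$ for every $y$.

Finally, let $q=p(\mu,\nu)$. As $\pi$ is supported on 1 entries, Jensen's inequality gives
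$$q\geq\E_\pi\frac{\mu(x)\nu(y)}{\pi(x,y)}\geq e^{-I(\pi)}\geq e^{-\Lambda}.$$
By Lemma \ref{lemma:stable} and symmetry, we may assume that $\E_\mu\rho^2\geq q/20$. Let $X=\{x:\rho(x)\geq1/40\}$. Then $\E_\mu\rho^2\leq q/40+\mu(X)$, so $\mu(X)\geq q/40$ and $|X|\geq\frac1{40}e^{-2\Lambda}m$. Let $k=\max\{1,\lfloor e^{-\Lambda}n\rfloor\}\geq\frac12e^{-\Lambda}n$, and let $Y$ consist of $k$ columns with the most 1 entries in the rows of $X$. As $\nu(y)\leq1/k$ for every $y$, we have
$$p(M[X\times Y])\geq\sum_y\nu(y)\cdot\frac1{|X|}\sum_{x\in X}M_{x,y}=\frac1{|X|}\sum_{x\in X}\rho(x)\geq\frac1{40}.$$
Thus $M[X\times Y]$ has the required properties.
\end{proof}

Combining the last two lemmas with Theorem \ref{thm:dense} gives our second main result.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $M_1$ be the submatrix of $M$ given by Lemma \ref{lemma:local}. Apply Lemma \ref{lemma:boost} to $M_1$, noting that $\Lambda\leq32\gamma+3\log(32\gamma^2)=O(\gamma)$. We get a submatrix $M_2$ with $p(M_2)\geq1/40$, both of whose sides have length at least $d(M)\cdot2^{-O(\gamma)}$. The matrix $J-M_2$ has density at most $39/40$ and factorization norm at most $2\gamma$. By Theorem \ref{thm:dense}, it has an all-0 submatrix containing at least a $2^{-2c_1\gamma}$ proportion of its rows and of its columns. The corresponding submatrix of $M$ is all-1, and both of its sides have length at least $d(M)/2^{c\gamma}$ for a suitable absolute constant $c$.
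\end{proof}

\end{document}
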